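\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bTheta}{{\mathbf \Theta}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

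\title[Restricted log canonical algebras]
{Restricted log canonical algebras: sharp degrees and seminormality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of degrees in which the restriction of a log
canonical algebra of general type to log canonical centers of any
codimension is again a log canonical algebra. With no positivity
assumption, we show that the restricted algebra agrees with its
seminormalization in these degrees.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Induction on the dimension of a log variety depends on knowing which
pluricanonical forms on a log canonical center are residues of global
forms. Let $(X,B)$ be a divisorially log terminal (dlt) pair with real
boundary, projective over an affine complex variety $S$, and let $Y$ be
a union of log canonical centers. The residues on $Y$ of the elements of
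$$
\cR(X,B)=\bigoplus_{n\ge 0}H^0(X,nK+nB)
$$
form a graded algebra $\cQ$, the {\em restricted algebra}. The base locus
of $K+B$ bounds the poles of these residues. The bound is recorded by
b-divisors $\bTheta$ on the components of $Y$ (Section 2), and it gives
inclusions
\begin{equation}\label{inc}
\cQ_n\subseteq \cR_n(Y,\bTheta)
\end{equation}
into the log canonical algebra of $(Y,\bTheta)$.

Following work of Siu~\cite{Siu} and of Hacon and
M\textsuperscript{c}Kernan (see~\cite{HM}),
Ambro~\cite[Theorems 0.1 and 4.1]{Amb06} proved that~\eqref{inc} is an
equality for $n\ge 2$ under three assumptions: the pair is purely log
terminal (plt) and $Y=\lfloor B\rfloor$ is a prime divisor; $Y$ is not
contained in the augmented base locus $\bB_+(K+B)$; and $\{nB\}\le B$.
He expected that, in place of the second, it is enough that $K+B$ be big
and $Y$ not be in its stable base locus. The finite generation part of
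his theorem became unconditional with~\cite{BCHM}.

Later work weakened the positivity assumption, in degrees where $n(K+B)$
is Cartier: see Demailly--Hacon--P\u{a}un~\cite{DHP} and
Chan--Choi~\cite{CC} for plt pairs, and Cao--P\u{a}un~\cite{CP} for the
reduced boundary of a minimal dlt pair. The recent
preprints~\cite{OAI,HJL} provide good minimal models in all dimensions,
and the argument of~\cite[Lemma 2.4]{Amb06} turns such models into
extension theorems. That argument still needs $\{nB\}\le B$, which is the
inequality that makes a vanishing theorem apply to
$nK+\lfloor nB\rfloor$. It holds for all $n\ge 2$ only if the fractional
coefficients have the form $1-\frac1m$. The same coefficients are required
in Koll\'ar's invariance of log plurigenera~\cite[Corollary 3]{Kol18}.

In this paper we replace this inequality by a necessary and sufficient
condition, and we allow centers of any codimension. Call an integer
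$n\ge 2$ {\em admissible} for a set $I\subset (0,1)$ if every finite
sequence $b_1,\ldots,b_l\in I$, repetitions allowed, satisfies
\begin{itemize}
\item[(A1)] $\sum b_i\ge \frac un$ implies
$\sum\lfloor nb_i\rfloor\ge u$, for $u=1,\ldots,n-1$;
\item[(A2)] $\sum b_i>1$ implies $\sum\lfloor nb_i\rfloor\ge n$.
\end{itemize}
A {\em stratum} of $(X,B)$ is either $X$ or a log canonical center, and
$\bB_-$ denotes the diminished base locus.

\begin{thm}\label{main}
Let $(X,B)$ be a dlt pair, projective over $S$, and let $I$ be the set of
coefficients of $B$ in $(0,1)$. Let $Y$ be a union of log canonical
centers, and assume
\begin{itemize}
\item[(a)] if a stratum $V\not\subseteq Y$ is contained in $\bB_+(K+B)$,
then $V\cap Y\subseteq \bB_-(K+B)$.
\end{itemize}
Let $n\ge 2$.
\begin{itemize}
\item[(1)] If $n$ is admissible for $I$, then $\cQ_n=\cR_n(Y,\bTheta)$.
\item[(2)] If $(X,B)$ is log smooth and $nb\ge 1$ for all $b\in I$, then
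$\cQ_n=\cR_n(Y,\bTheta_n)$, where $\bTheta_n$ is induced by the boundary
$\frac1n\lfloor nB\rfloor$.
\end{itemize}
Conversely, if $n$ is not admissible for a set $I$, then~\eqref{inc} is
strict for a plt pair on $\bP^1$ or $\bP^2$, with $K+B$ ample,
$Y=\lfloor B\rfloor$, and the coefficients of $B-Y$ in $I$.
\end{thm}

Assumption (a) holds if no stratum contained in $Y$ lies in $\bB_+(K+B)$.
It also holds if $K+B$ is big and $Y=\lfloor B\rfloor$. Every $n\ge 2$ with
$\{nB\}\le B$ is admissible, so (1) contains Ambro's equality and the
strengthening he expected. By Lemma~\ref{arith}, it has the following
consequences, and in both the set of coefficients is the largest possible.
\begin{itemize}
\item If the coefficients of $B$ lie in $\{\frac12\}\cup[\frac23,1]$,
equality holds for {\em every} $n\ge 2$.
\item If they lie in $[\frac12,1]$, equality holds for every even $n$ and
every large $n$.
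\end{itemize}
For log smooth plt pairs, the setting of~\cite[Theorem 0.1]{Amb06}, part of
(A1) is superfluous. Theorem~\ref{smooth} gives the exact condition there.

Without (a), the inclusion~\eqref{inc} can be strict in all degrees
(Remark~\ref{needed}). Our second result holds with no positivity at all.
Let ${}^+\cQ$ be the {\em seminormalization} of $\cQ$ (cf.~\cite{Swan}):
the smallest graded ring of rational pluricanonical forms on $Y$ which
contains $\cQ$, and which contains a form $s$ whenever it contains $s^2$ and
$s^3$. Call $n\ge 2$ {\em weakly admissible} if (A2) holds, and (A1) holds
with the strict hypothesis $\sum b_i>\frac un$.

\begin{thm}\label{semi}
Let $(X,B)$, $I$ and $Y$ be as in Theorem~\ref{main}, without assumption
{\rm (a)}. If $n$ is weakly admissible for $I$, then
$$
\cQ_n={}^+\cQ_n.
$$
In particular, a form of degree $n$ on $Y$ extends to $X$ if two of its
powers with coprime exponents do. If $n\ge 2$ is not weakly admissible for a
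set $I$, this fails for a plt pair on $\bP^1$ or $\bP^2$ with fractional
coefficients in $I$.
\end{thm}

Both proofs fix a form $s$ on $Y$ and vary the fractional coefficients of
the boundary. The coefficients for which the high powers of $s$ almost
extend form a convex set $\Sigma(s)$. A vanishing theorem, applied in
{\em all} degrees divisible by $n$, gives this set a diophantine property.
That property forces its walls to have equations $\sum k_ix_i=\frac un$
with integers $k_i\ge 0$ and $1\le u\le n$ (Lemma~\ref{walls}).
Admissibility ensures that no wall is crossed when $B$ is rounded down to
$\frac1n\lfloor nB\rfloor$.

Several ingredients come from earlier work. The rounding in
Lemma~\ref{pencil} is modelled on~\cite[Lemma 1.5]{Amb06}. The principle
that saturation implies rational polyhedrality goes back to
Shokurov~\cite{Sh03}, and was developed by Ambro~\cite{AmbT} and
Lazi\'c~\cite{Laz}. Lemma~\ref{asy} is a variant of the extension theorem
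of~\cite{HM}. The estimate in Proposition~\ref{big} is a valuative form of
the use of H\"older's inequality in analytic extension proofs. The
obstruction in codimension two behind (A1), and the role of $\frac12$, are
discussed by Koll\'ar~\cite[\S 2]{Kol18}. Our proofs rely on~\cite{BCHM},
but not on~\cite{CP,OAI,HJL}. The proof of Theorem~\ref{semi} uses no
minimal models.

\section{Preliminary}

\subsection{Admissible degrees}

\begin{lem}\label{arith}
Let $I\subset(0,1)$ and $n\ge 2$.
\begin{itemize}
\item[(1)] {\rm (A2)} implies $nb\ge 1$ for every $b\in I$.
\item[(2)] If $\{nb\}\le b$ for every $b\in I$, then $n$ is admissible.
\item[(3)] Adding elements of $[1-\frac1n,1)$ to $I$ preserves admissibility
and weak admissibility.
\item[(4)] Let $I\subset[\frac12,1)$. Then $n$ is admissible if and only if
$n$ is even, or $n(2b-1)\ge 1$ for all $b\in I\setminus\{\frac12\}$.
\item[(5)] If $I$ has an element $b<\frac12$, infinitely many integers are
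not admissible.
\end{itemize}
\end{lem}

\begin{proof}
For (1), use a long constant sequence. In (2) we have
$\lfloor nb\rfloor\ge(n-1)b$. Thus $\sum\lfloor nb_i\rfloor$ is larger than
$u-1$ under the hypothesis of (A1), and larger than $n-1$ under that
of (A2).

Sequences with one term impose no condition. A longer sequence with a term
in $[1-\frac1n,1)$ has $\sum\lfloor nb_i\rfloor\ge n$, by (1). This
proves (3).

In (4), (A1) holds since $2\lfloor\frac n2\rfloor\ge n-1$, and (A2) holds for
three or more terms since $3\lfloor\frac n2\rfloor\ge n$. For two terms, (A2)
amounts to $\lfloor nb\rfloor\ge\lceil\frac n2\rceil$ for all
$b\in I\setminus\{\frac12\}$, which is the stated condition.

In (5), $\{nb\}\ge\frac12$ for infinitely many $n$. For these, the sequence
$b,b$ violates (A1) with $u=\lfloor 2nb\rfloor$.
\end{proof}

\subsection{Saturated convex sets}

Inequalities between vectors are componentwise, and $U=(0,1)^r$.

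\begin{lem}\label{walls}
Let $n\ge 2$, and let $\Sigma\subseteq\R^r$ be a closed convex set with
$\Sigma+\R^r_{\ge0}=\Sigma$. Assume that for every positive multiple $N$ of
$n$ and every $t\in(N-1,N)$,
\begin{equation}\label{sat}
x\in\Sigma\cap U,\ tx\in\Z^r\ \Longrightarrow\ \tfrac tN x\in\Sigma.
\end{equation}
Let $z\le b$ be points of $U$ with $b\in\Sigma$ and $z\notin\Sigma$. Then
there are $k\in\Z^r_{\ge0}$ and $u\in\{1,\ldots,n\}$ such that
$$
\langle k,z\rangle<\frac un\le\langle k,b\rangle.
$$
If~\eqref{sat} also holds with $t=N-1$, for all $N$ as above and all $x$ in
some neighborhood of $b$, then moreover $u<n$ or $\langle k,b\rangle>1$.
\end{lem}

\begin{proof}
For $v\in\R^r_{>0}$ let $g(v)=\max\{t>0;\ v/t\in\Sigma\}$. The maximum exists
since $b\in\Sigma$ and $z\notin\Sigma$, and $v/t\in\Sigma$ if and only if
$t\le g(v)$. The function $g$ is positively homogeneous and concave, hence
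continuous. Consider the open cone $\Omega=\{v;\ v/g(v)\in U\}$.
Applying~\eqref{sat} to $x=m/g(m)$, we obtain
\begin{equation}\label{gap}
g(m)\notin(-1,0)+n\Z\quad\mbox{for }m\in\Omega\cap\Z^r.
\end{equation}
A concave function is differentiable on a dense set, and its differential is
continuous on that set~\cite[Theorem 25.5]{Roc}.

{\em Step 1.} Let $g$ be differentiable at $v\in\Omega$, with differential
$\ell$. Then $\ell(v)=g(v)$ and $\ell\ge g$, so $\ell$ has nonnegative
coefficients. Let $\Lambda$ be the closure in $\R$ of the group
$\ell(\Z^r)+n\Z$. Set $m_j=\lfloor jv\rfloor$, and let $\lambda\in\Lambda$ be
a limit point, modulo $n$, of the sequence $\ell(m_j)$. Fix $e\in\Z^r$. Since
$m_j+e-jv$ is bounded, $m_j+e\in\Omega$ for large $j$, and
$$
g(m_j+e)=j\,g\Big(v+\frac{m_j+e-jv}{j}\Big)=\ell(m_j+e)+o(1).
$$
By~\eqref{gap}, $\lambda+\ell(e)\notin(-1,0)+n\Z$. As $e$ is arbitrary,
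$\Lambda=\lambda+\Lambda$ does not meet $(-1,0)$. Hence
$\ell(\Z^r)+n\Z=\frac nu\Z$ for some $u\in\{1,\ldots,n\}$, and
$\ell=\frac nu\langle k,\cdot\rangle$ with $k\in\Z^r_{\ge0}$.

Linear forms of this shape form a discrete set. So the differential equals
$\ell$ at all points of differentiability near $v$. We have $g=\ell$ at those
points, hence on a neighborhood of $v$.

{\em Step 2.} Since $g(z)<1\le g(b)$, the segment $[z,b]$ contains a point $w$
with $\max_i b_i<g(w)<1$. Then $w\in\Omega$. Choose a point of
differentiability $v>w$ so close to $w$ that $v\in\Omega$ and $g(v)<1$. With
$\ell$ as in Step 1,
$$
\ell(z)\le\ell(v)<1\le g(b)\le\ell(b).
$$
This is the first claim.

{\em Step 3.} Suppose that $u=n$ and $\langle k,b\rangle=1$. The convex cone
$\{g=\ell\}$ contains $b$ and a neighborhood of $v$, so it has interior points
arbitrarily close to $b$. Hence it contains a nonempty open cone $\Omega'$
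such that $m/g(m)$ lies in $U$ and in the given neighborhood of $b$, for all
$m\in\Omega'$. An open cone meets every class of $\Z^r/n\Z^r$, and
$\ell(\Z^r)+n\Z=\Z$. So some $m\in\Omega'\cap\Z^r$ has $g(m)=\ell(m)=N-1$,
with $N$ a multiple of $n$. The additional hypothesis gives $m/N\in\Sigma$,
that is $g(m)\ge N$, a contradiction.
\end{proof}

\subsection{Strata, forms, vanishing}

The variety $X$ is always projective over an affine variety $S$, and
positivity is relative to $S$. We write $a(E;X,B)$ for the log discrepancy of
a prime divisor $E$ over $X$, and $\ord_E G$ for the multiplicity at $E$ of
the pullback of an $\R$-Cartier divisor $G$. The set of effective
$\R$-divisors $G\sim_\R L$ is denoted $|L|_\R$. A subvariety $V$ is not
contained in $\bB_+(L)$ if some member of $|L-A|_\R$ does not contain it, for
some ample $\R$-divisor $A$. It is not contained in $\bB_-(L)$ if some member
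of $|L+A|_\R$ does not contain it, for every ample $A$.

Let $(X,B)$ be dlt and $T=\lfloor B\rfloor$. Near the generic point of a
stratum, $X$ is nonsingular and $B=T$ has simple normal crossings. Each stratum
$V$ is normal, and adjunction gives $(K+B)|_V=K_V+B_V$ with $B_V\ge0$. An
intersection of strata is a union of strata, and a union of strata is
seminormal (see~\cite{Amb03} and~\cite[Chapters 4 and 7]{Kol13}).

\begin{lem}\label{glue}
Let $Y$ be a union of strata. Suppose that a rational section of a line bundle
on $Y$ is regular on each irreducible component, and is regular on $Y$ at the
generic point of each stratum contained in $Y$. Then it is regular.
\end{lem}

\begin{proof}
The sections on two components take the same values on their intersection,
since this is a union of strata. By seminormality they descend from the
normalization to $Y$.
\end{proof}

We view $H^0(X,nK+M)$ as the space of rational $n$-canonical forms $\omega$
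with $(\omega)+M\ge0$. For $L=nK+M$ we set $\dv_L\omega=(\omega)+M$. A
{\em form of degree $n$ on $Y$} is a section $s$ of $\cO_X(nK+nT)|_Y$ at the
generic points of $Y$. By the Poincar\'e residue, with signs fixed once and for
all, it is a collection of rational $n$-canonical forms $s_V$ on the components
$V$ of $Y$. We call $s$ {\em compatible} if it is a regular section at the
generic point of every stratum contained in $Y$. We say that $s$
{\em lifts to $L$} if $s=\omega|_Y$ for some $\omega\in H^0(X,L)$. Thus $\cQ_n$
consists of the forms which lift to $nK+nB$.

We will use the following two theorems.

\begin{thm}[{\cite[Theorem 3.2]{Amb03}, \cite[Theorem 6.3]{Fuj}}]\label{van}
Let $f\colon X'\to Z$ be a projective morphism, with $X'$ nonsingular and $Z$
projective over an affine variety. Let $L$ be a Cartier divisor with
$L\sim_\R K_{X'}+\Delta+f^*A$, where $A$ is an ample $\R$-divisor, and $\Delta$
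has simple normal crossings support and coefficients in $[0,1]$. Then
$H^1(Z,f_*\cO_{X'}(L))=0$.
\end{thm}

\begin{thm}[\cite{BCHM}]\label{mmp}
Let $(X,\Gamma)$ be log smooth, with rational boundary $\Gamma$, and assume that
$\{\Gamma\}\ge A$ for an effective ample $\Q$-divisor $A$. Then some
$(K+\Gamma)$-minimal model program over $S$ ends with a Mori fiber space or a
good minimal model. If $K+\Gamma$ is big, $(X,\Gamma)$ has a log canonical model
over $S$.
\end{thm}

The results of~\cite{BCHM} apply here because $\Gamma$ is $\Q$-linearly
equivalent to a big Kawamata log terminal boundary.

\section{The induced boundary and the lifting set}

Let $(X,B)$ be dlt, and let $V\not\subseteq\bB_-(K+B)$ be a log canonical
center. For a prime divisor $E$ over $V$, set
$$
\nu_E=\sup_{A\ \mathrm{ample}}\ \inf\{\ord_E(G|_V);\
G\in|K+B+A|_\R,\ V\not\subseteq\Supp G\}.
$$
Define
$$
\bTheta_V=\sum_E\max(1-a(E;V,B_V)-\nu_E,0)\,E.
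$$
For $n\ge1$, let $\cR_n(Y,\bTheta)$ be the space of compatible forms $s$ of
degree $n$ such that, for every component $V$ of $Y$,
\begin{itemize}
\item $s_V=0$ if $V\subseteq\bB_-(K+B)$;
\item $\ord_E(s_V)+n\mult_E\bTheta_V\ge0$ for all $E$ over $V$, otherwise.
\end{itemize}
Set $\cR_0(Y,\bTheta)=H^0(Y,\cO_Y)$. For irreducible $Y$, compatibility follows
from the other conditions.

To check~\eqref{inc}, let $s=\omega|_Y$ with $G=\frac1n(\omega)+B\ge0$. If
$s_V\ne0$, then $G\in|K+B|_\R$ does not contain $V$, and
$$
\tfrac1n\ord_E(s_V)+1-a(E;V,B_V)=\ord_E(G|_V)\ge\nu_E.
$$

\begin{rem}
In~\cite{Amb06}, the boundary is defined with the asymptotic fixed part of
$|iK+iB|$ in place of $\nu_E$, so it is at most $\bTheta_Y$. The space of forms
considered there therefore lies between the two sides of~\eqref{inc}. When
$(Y,B_Y)$ is canonical, it can be computed on $Y$
itself~\cite[Lemma 2.2]{Amb06}. Thus equality in~\eqref{inc} implies the
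equalities stated in~\cite{Amb06}.
\end{rem}

\begin{lem}\label{red}
It suffices to prove Theorem~\ref{main}.(1) and the equality in
Theorem~\ref{semi} for log smooth pairs.
\end{lem}

\begin{proof}
Let $\mu\colon X'\to X$ be a projective log resolution which is an isomorphism
over the generic points of all strata. Let $B'$ be the proper transform of $B$
plus the exceptional divisors, the latter with a coefficient in
$[1-\frac1n,1)$ so close to $1$ that $K_{X'}+B'=\mu^*(K+B)+F$ with $F\ge0$.
The strata of the two pairs correspond birationally. The forms on $Y$, their
compatibility, and the algebra $\cQ$ are unchanged. So is the (weak)
admissibility of $n$, by Lemma~\ref{arith}.(3).

If $A$ is ample on $X$, then $\mu^*A$ is $\R$-linearly equivalent to an ample
divisor plus an effective divisor containing no stratum. If $A'$ is ample on
$X'$, then $A'-\mu^*A$ is ample for small $A$. Pulling back and pushing forward
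members of the linear systems, we deduce three facts. A stratum not in
$\bB_+(K+B)$ has its transform not in $\bB_+(K_{X'}+B')$. A stratum is in
$\bB_-(K+B)$ if and only if its transform is in $\bB_-(K_{X'}+B')$. Finally,
$\nu'_E\le\nu_E+\ord_E(F|_{V'})$. The first two facts show that (a) is preserved.
Since $a(E;V',B'_{V'})=a(E;V,B_V)-\ord_E(F|_{V'})$, the third shows that
$\cR_n(Y,\bTheta)\subseteq\cR_n(Y',\bTheta')$.
\end{proof}

From now on, unless stated otherwise, $(X,B)$ is log smooth. Let
$D_1,\ldots,D_r$ be the components of $B-T$, and $D=\sum D_i$. For $x\in\R^r$,
write
$$
D(x)=\sum x_iD_i,\qquad B(x)=T+D(x).
$$
Thus $B=B(b)$ with $b\in U$. Fix a reduced divisor $H\ge D$ such that $T+H$ is a
reduced simple normal crossings divisor. In particular, $H$ contains no stratum.
For Theorem~\ref{semi} we will take $H=D$. For Theorem~\ref{main} we add to $D$
a general very ample divisor, so that $H$ is ample.

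The {\em lifting set} of a form $s$ of degree $n\ge1$ is the set $\Sigma(s)$ of
all $x\in\R^r$ with the following property: for every $\epsilon>0$, the form
$s^j$ lifts to $jn(K+B(x)+\epsilon H)$ for all large $j$. We say that $s$
{\em lifts off $H$} if it lifts to $n(K+T)+lH$ for some $l$.

\begin{lem}\label{set}
Let $s,s'$ be forms of degrees $n,n'\ge 1$.
\begin{itemize}
\item[(1)] $\Sigma(s)$ is closed and convex, and
$\Sigma(s)+\R^r_{\ge0}=\Sigma(s)$.
\item[(2)] If $x\in\Sigma(s)$ and $x'\in\Sigma(s')$, then
$\frac{nx+n'x'}{n+n'}\in\Sigma(ss')$. In particular,
$\Sigma(s)\subseteq\Sigma(s^j)$.
\item[(3)] Assume that all large powers of $s$ lift off $H$, as is the case if
$\Sigma(s)\ne\emptyset$. If for every $\epsilon>0$ some power $s^i$ lifts to
$in(K+B(x)+\epsilon H)$, then $x\in\Sigma(s)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $H\ge D$, a small change of $x$ can be absorbed into $\epsilon H$. This
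gives closedness. It also gives convexity, by multiplying lifts of
$s^{\lfloor\lambda j\rfloor}$ and $s^{j-\lfloor\lambda j\rfloor}$ for
$\lambda\in(0,1)$. The rest of (1) and (2) is clear. For (3), write $j=ai+c$,
with $c$ in a fixed finite set of exponents for which $s^c$ lifts off $H$. Then
$s^j$ lifts to $jn(K+B(x)+\epsilon H)+lH$, with $l$ independent of $j$.
\end{proof}

\begin{lem}\label{asy}
Assume that $H$ is ample, and let $s\in\cR_n(Y,\bTheta)$. Then $b\in\Sigma(s)$,
and $s$ vanishes on every stratum contained in $Y\cap\bB_-(K+B)$.
\end{lem}

\begin{proof}
We may assume $s\ne0$, so that $K+B$ is pseudo-effective. By Lemma~\ref{glue},
$s$ is regular on $Y\setminus H$. Since $X\setminus H$ is affine, $s$ lifts
off $H$.

Let $\epsilon>0$ be so small that $\lfloor B+\epsilon H\rfloor=T$, and every
stratum in $\bB_-(K+B)$ is contained in all members of $|K+B+\epsilon H|_\R$.
By Lemma~\ref{set}.(3), both claims follow if we lift some power $s^j$ to
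$jn(K+B+\epsilon H)$.

Choose a $\Q$-divisor $\Gamma$ close to $B+\frac\epsilon2H$, such that
$B\le\Gamma\le B+\epsilon H$ and $\Gamma-B$ is ample. Then $K+\Gamma$ is big. Let
$\phi\colon X\dashrightarrow Z$ be its log canonical model (Theorem~\ref{mmp}).
It is an open embedding outside $\bB_+(K+\Gamma)$. On a common resolution, which
we take to be an isomorphism over this open set, we have
$$
p^*(K+\Gamma)=q^*(K_Z+\Gamma_Z)+F.
$$
Here $F\ge 0$ is $q$-exceptional, its support is the preimage of the stable base
locus of $K+\Gamma$, and $p^*G\ge F$ for all $G\in|K+\Gamma|_\R$.

A stratum in $\bB_-(K+B)$ lies in that stable base locus. Any other stratum is
not contained in $\bB_+(K+\Gamma)$, since $\Gamma-B$ is ample. From
$a(E;Z,\Gamma_Z)=a(E;X,\Gamma)+\ord_EF$, we see that the log canonical centers of
$(Z,\Gamma_Z)$ are the images of the centers of the second kind. As $\phi$ is an
isomorphism at their generic points, $(Z,\Gamma_Z)$ is dlt.

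Let $V\not\subseteq\bB_-(K+B)$ be a component of $Y$, with transforms $V_Z$ on
$Z$ and $\tilde V$ on the resolution. Let $E$ be a prime divisor on $V_Z$. Its
coefficient in the boundary induced by $\Gamma_Z$ is nonnegative, and equals
$$
1-a(E;V,\Gamma_V)-\ord_E(F|_{\tilde V})\ \ge\ 1-a(E;V,B_V)-\nu_E.
$$
So it is at least $\mult_E\bTheta_V$. Therefore $s_V^j$ is a regular section of
$jn(K_Z+\Gamma_Z)|_{V_Z}$ for sufficiently divisible $j$. By Lemma~\ref{glue},
these sections glue on the union of the $V_Z$. By Serre vanishing, a further
power extends to $Z$, and so gives an element of $H^0(X,jn(K+\Gamma))$ for a
larger $j$. This element vanishes on the remaining components of $Y$, as does
$s$. Hence it lifts $s^j$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{semi}}

If two consecutive powers of $s$ lift, the quotient of the lifts is a rational
extension of $s$. The first lemma removes its unwanted poles, by a vanishing
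theorem on the base of a pencil.

\begin{lem}\label{pencil}
Let $s$ be a form of degree $N$ on $Y$, and let $0<c<N$. Let $\Delta,\Gamma,M$ be
$\R$-divisors supported on $H$, with $M$ integral, and set $L=N(K+T)+M$. Assume
\begin{itemize}
\item[(i)] $\Gamma$ has coefficients in $[0,1)$, and $\Gamma+N\Delta-M$ has
coefficients less than $1$;
\item[(ii)] $L\sim_\R K+T+\Gamma+c(K+T+\Delta)$;
\item[(iii)] for some $p\ge1$, the forms $s^p$ and $s^{p+1}$ have nonzero lifts
$\sigma$ and $\tau$ to $pN(K+T+\Delta)$ and $(p+1)N(K+T+\Delta)$.
\end{itemize}
Set
$$
G_0=\frac{(\sigma)}{pN}+T+\Delta,\qquad G_1=\frac{(\tau)}{(p+1)N}+T+\Delta,
$$
and $\varphi(E)=\min(\ord_EG_0,\ord_EG_1)$. Then $s$ has a lift
$\omega\in H^0(X,L)$ such that, for every prime divisor $E$ over $X$,
\begin{equation}\label{est}
\ord_E(\dv_L\omega)+a(E;X,T+\Gamma)\ge c\,\varphi(E).
\end{equation}
\end{lem}

\begin{proof}
Let $e=p(p+1)N$. The rational function $\psi=\tau^p/\sigma^{p+1}$ has divisor
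$e(G_1-G_0)$. Take a projective log resolution $\mu\colon X'\to X$ of
$T+H+G_0+G_1$ on which $\psi$ is a morphism to $\bP^1$. We also require that each
component $V$ of $Y$ be the image of a prime divisor $E_V\subset X'$ with
$a(E_V;X,T)=0$. Then
$$
\mu^*G_0=F+\tfrac1e\psi^*(\infty),\qquad\mu^*G_1=F+\tfrac1e\psi^*(0),
$$
with $F\ge0$. The two fibers are disjoint, so $\varphi(E)=\ord_EF$ for all $E$
over $X$. Define $\Xi$ by
$$
K_{X'}+\Xi=\mu^*(K+T+\Gamma)+cF.
$$
Let $R$ be the sum of the prime divisors $E\subset X'$ with
$a(E;X,T)=\varphi(E)=0$. They have coefficient one in $\Xi$. Let $R'$ be the sum
of the $E_V$ with $s_V\ne0$. At the generic point of such a $V$, neither $\sigma$
nor $\tau$ vanishes, and $\psi|_V=1$. Hence $R'\le R$ and
$R'\subseteq\psi^{-1}(1)$.

Let $L'=\mu^*L+R-\lfloor\Xi\rfloor$, and let $f\colon X'\to\bP^1\times S$ be
induced by $\psi$. By (ii),
$$
L'-R'\sim_\R K_{X'}+\{\Xi\}+R-R'+\tfrac ce\psi^*(\infty).
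$$
Theorem~\ref{van} gives $H^1(\bP^1\times S,f_*\cO_{X'}(L'-R'))=0$.

Consider the form $\rho=\tau/\sigma$. We have
$$
\dv_L\rho=N\big((p+1)G_1-pG_0\big)+M-N\Delta.
$$
On $W=\psi^{-1}(\bP^1\setminus\{0,\infty\})$, both $\mu^*G_0$ and $\mu^*G_1$ equal
$F$. So every prime divisor $E\subset X'$ meeting $W$ satisfies
$$
\ord_E(\dv_L\rho)+1-\mult_E\Xi=(N-c)\varphi(E)+a(E;X,T+\Gamma+N\Delta-M).
$$
By (i), the right hand side is nonnegative, and it vanishes only if $E$ is a
component of $R$. This means that $\rho\in H^0(W,L')$.

The sheaf $f_*\cO_{X'}(L')/f_*\cO_{X'}(L'-R')$ is supported on $\{1\}\times S$, so
$\rho$ defines a global section of it. By the vanishing above, there is
$\omega\in H^0(X',L')$ with $\omega-\rho\in H^0(W,L'-R')$. Since $\mu_*\Xi\ge0$,
we have $\mu_*L'\le L$, hence $\omega\in H^0(X,L)$. Moreover,
$$
\Xi-\mu^*\dv_L\omega\le\{\Xi\}+R,
$$
and $(X',\{\Xi\}+R)$ is log canonical. This gives~\eqref{est}.

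If $s_V\ne0$, then $\omega-\rho$ vanishes along $E_V$, so $\omega|_V=\rho|_V=s_V$.
If $s_V=0$, then $\varphi(E_V)>0$, and~\eqref{est} shows that $\omega|_V=0$.
\end{proof}

\begin{prop}\label{free}
Assume $H=D$. Let $s$ be a form of degree $N\ge2$, and $x\in\Sigma(s)\cap U$. If
$m\in\Z^r$ and $m>(N-1)x$, then $s$ lifts to $N(K+T)+D(m)$.
\end{prop}

\begin{proof}
We may assume $s\ne0$ and $m-(N-1)x\in(0,1]^r$. For small $\epsilon>0$, apply
Lemma~\ref{pencil} with
$$
c=N-1,\quad\Delta=D(x)+\epsilon D,\quad M=D(m),\quad\Gamma=M-(N-1)\Delta.
$$
Condition (i) holds, since $\Gamma$ has coefficients in $(0,1)$ and
$\Gamma+N\Delta-M=\Delta$.
\end{proof}

When $H$ is larger than $D$, we must also remove the poles along $H-D$. Bigness
is used for this.

\begin{prop}\label{big}
Let $s$ be a form of degree $N\ge2$, and $x\in\Sigma(s)\cap U$. Let $m\in\Z^r$ be
such that $\gamma=m-(N-1)x\in[0,1)^r$. Assume that for some $y\in\R^r$:
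\begin{itemize}
\item[(i)] $K+B(y)\sim_\R A+C$, where $A$ is ample, $C$ is effective, and every
stratum contained in $\Supp C$ is contained in $Y$;
\item[(ii)] $\gamma>0$ or $y=x$.
\end{itemize}
Then $s$ lifts to $L=N(K+T)+D(m)$.
\end{prop}

\begin{proof}
We may assume $s\ne0$.

{\em Step 1: constants.} Let $C'=C+\sum|x_i-y_i|D_i$, and let $\cI_Y$ be the ideal
sheaf of $Y$. There is $\delta_0>0$ such that
\begin{equation}\label{lct}
\ord_E\cI_Y+a(E;X,T+D(\gamma))\ge\delta_0\ord_EC'
\end{equation}
for all $E$ over $X$. Indeed, it is enough to check this for finitely many divisors,
on a log resolution of $\cI_Y$ and $T+H+C$. The left hand side is nonnegative. If it
is zero, the center of $E$ is a stratum not contained in $Y$, and then $\ord_EC'=0$.

Choose $\delta\in(0,1)$ such that
$$
\delta<\frac{\delta_0}{2N-1},\qquad\gamma'=\gamma+\delta(x-y)\ge0.
$$
This is possible by (ii). Then choose $\epsilon>0$ such that $D(x)+N\epsilon H$ has
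coefficients less than one, and $A'=\delta A-(N-1-\delta)\epsilon H$ is ample. Set
$\Delta=D(x)+\epsilon H$. Since $x\in\Sigma(s)$, there are $p,\sigma,\tau$ as in
Lemma~\ref{pencil}.(iii). We use the notation $\varphi,\psi,e,\mu,F,E_V$ of that lemma
and its proof, and we assume that $\mu$ is also a log resolution of $C$.

{\em Step 2: local lifts.} Cover $X$ by affine open sets $X_\alpha$ on which $K$ and
all components of $T+H$ are principal. Apply Lemma~\ref{pencil} to $X_\alpha$, viewed
over itself, with $\Gamma=D(\gamma)$, $M=D(m)$ and $c=N-\frac12$. Its condition (ii) is
trivial, and (i) holds because $\Gamma+N\Delta-M=D(x)+N\epsilon H$. We obtain lifts
$\omega_\alpha\in H^0(X_\alpha,L)$ of $s$ which satisfy~\eqref{est}.

{\em Step 3: a sheaf without $H^1$.} Define $\Xi_1$ by
$$
K_{X'}+\Xi_1=\mu^*(K+T+D(\gamma')+\delta C)+(N-1-\delta)F.
$$
Let $R_1$ be the sum of the components of $\Xi_1$ which have coefficient one and are
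not mapped into $Y$. Set $L_1=\mu^*L+R_1-\lfloor\Xi_1\rfloor$ and
$\cJ=\mu_*\cO_{X'}(L_1)$. Since $\mu_*\Xi_1\ge0$, and $\mult_{E_V}\Xi_1\ge1$ for all
components $V$ of $Y$, we have $\cJ\subseteq\cI_Y\cO_X(L)$. From the identity
$$
L=K+T+D(\gamma')+(N-1-\delta)(K+B(x))+\delta(K+B(y))
$$
we obtain, for a general point $t\in\bP^1$,
$$
L_1\sim_\R K_{X'}+\{\Xi_1\}+R_1+\frac{N-1-\delta}{e}\psi^*(t)+\mu^*A'.
$$
By Bertini's theorem and Theorem~\ref{van}, $H^1(X,\cJ)=0$.

{\em Step 4: gluing.} We claim that $\omega_\alpha-\omega_\beta$ is a section of $\cJ$.
We may assume that it is nonzero. Let $E\subset X'$ be a prime divisor whose image
meets $X_\alpha\cap X_\beta$, and set
$$
o=\ord_E\dv_L(\omega_\alpha-\omega_\beta),\qquad h=o+a(E;X,T+D(\gamma)).
$$
By~\eqref{est}, $h\ge(N-\frac12)\varphi(E)$. The difference vanishes on $Y$, so
$h\ge\delta_0\ord_EC'$ by~\eqref{lct}. Therefore
\begin{align*}
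o+1-\mult_E\Xi_1&\ge h-(N-1)\varphi(E)-\delta\ord_EC'\\
&\ge\Big(\frac1{2N-1}-\frac\delta{\delta_0}\Big)h\ \ge\ 0.
\end{align*}
If the left hand side is positive, then $o\ge\lfloor\mult_E\Xi_1\rfloor$. If it is zero,
then $h=0$. In that case $o=0$, $\mult_E\Xi_1=1$ and $\mu(E)\not\subseteq Y$, so $E$ is a
component of $R_1$. This proves the claim.

By Step 3, $\omega_\alpha-\omega_\beta=\eta_\alpha-\eta_\beta$ with
$\eta_\alpha\in H^0(X_\alpha,\cJ)$. The sections $\omega_\alpha-\eta_\alpha$ glue to a
lift of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(1) and (2)]
By Lemma~\ref{red}, we may assume that $(X,B)$ is log smooth. Take $H$ ample. Let
$z=\frac1n\lfloor nb\rfloor$. Then $z\in U$, by Lemma~\ref{arith}.(1) in the first case
and by assumption in the second. We have $H^0(X,nK+nB)=H^0(X,nK+nB(z))$. In view
of~\eqref{inc}, we must lift a given nonzero form $s$, which belongs to
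$\cR_n(Y,\bTheta)$ in case (1), and to $\cR_n(Y,\bTheta_n)$ in case (2).

{\em Step 1.} We may assume that $Y$ contains every stratum in $\bB_+(K+B)$.

Indeed, a stratum in $\bB_-(K+B)$ is also in $\bB_-(K+B(z))$, since $B-B(z)$ is effective
and contains no stratum. By Lemma~\ref{asy}, in both cases $s$ vanishes on all strata in
$Y\cap\bB_-(K+B)$. Let $Y'$ be the union of the strata which lie in $\bB_+(K+B)$ but not
in $Y$. By (a), $s$ vanishes on $Y\cap Y'$. In particular, $Y'\ne X$. The scheme
$Y\cap Y'$ is reduced, as $Y$ and $Y'$ are locally unions of coordinate subspaces. So $s$
extends by zero to a compatible form on $Y\cup Y'$, which satisfies the same bounds. We
replace $Y$ by $Y\cup Y'$.

A general decomposition $K+B\sim_\R A+C$, with $A$ small, now satisfies condition (i) of
Proposition~\ref{big} for $y=b$. Since ampleness is open, that condition holds for all $y$
near $b$.

{\em Step 2.} We claim that $z\in\Sigma(s)$.

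In case (2), this is Lemma~\ref{asy} for $B(z)$. In case (1), that lemma gives
$b\in\Sigma(s)$. We verify~\eqref{sat} for $\Sigma(s)$. Let $x\in\Sigma(s)\cap U$ and
$m=tx\in\Z^r$, with $t\in(N-1,N)$ and $n\mid N$. Then $m-(N-1)x\in U$.
Proposition~\ref{big} with $y=b$ lifts $s^{N/n}$ to $N(K+B(m/N))$. Thus
$m/N\in\Sigma(s)$, by Lemma~\ref{set}.(3). If $t=N-1$ and $x$ is near $b$, the same
argument applies with $y=x$.

If $z\notin\Sigma(s)$, Lemma~\ref{walls} gives $k$ and $u$ such that
$$
\sum k_i\lfloor nb_i\rfloor<u\le n\sum k_ib_i,
$$
and $u<n$ or $\sum k_ib_i>1$. The sequence in which $b_i$ is repeated $k_i$ times
violates (A1) if $u<n$, and (A2) if $u=n$. This proves the claim.

{\em Step 3.} Apply Proposition~\ref{big} with $N=n$, $x=z$, $m=nz$ and $y=b$. Here
$\gamma=z\in U$. We conclude that $s$ lifts to $nK+nB(z)$.
\end{proof}

\begin{proof}[Proof of the equality in Theorem~\ref{semi}]
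We may assume that $(X,B)$ is log smooth. Take $H=D$. For $N\ge1$, let $\cP_N$ be the set
of forms $s$ of degree $N$ for which some $x\in\Sigma(s)$ satisfies
\begin{equation}\label{strict}
x\le b,\qquad x_i<b_i\ \mbox{ whenever }\ Nb_i\notin\Z.
\end{equation}
Let $\cP_0$ consist of the rational functions on $Y$ which multiply each $\cP_N$, $N\ge1$,
into itself. Clearly $\cQ_0\subseteq\cP_0$. Taking $x=\frac1N\lfloor Nb\rfloor$ shows that
$\cQ_N\subseteq\cP_N$.

{\em Step 1.} $\cP=\bigoplus\cP_N$ is a ring.

If $(N+N')b_i\notin\Z$, then $Nb_i\notin\Z$ or $N'b_i\notin\Z$. So $\cP$ is closed under
products, by Lemma~\ref{set}.(2). Let $s,s'\in\cP_N$, with $N\ge1$. By Lemma~\ref{set}.(1),
there is a single $x\in\Sigma(s)\cap\Sigma(s')\cap U$ satisfying~\eqref{strict}. It belongs
to the lifting set of every monomial $s^is'^{\,j-i}$. For $j\ge2$, Proposition~\ref{free}
lifts all these monomials to $jN(K+B(x))+D$. Hence $(s+s')^j$ lifts to the same divisor, and
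$x\in\Sigma(s+s')$.

{\em Step 2.} If $s^2,s^3\in\cP$, then $s\in\cP$.

Let $s$ have degree $N\ge1$. Choose $x\in\Sigma(s^2)$ and $x'\in\Sigma(s^3)$
satisfying~\eqref{strict} for $2N$ and $3N$. All large powers of $s$ lift off $H$, so
$x,x'\in\Sigma(s)$ by Lemma~\ref{set}.(3). If $Nb_i\notin\Z$, then $2Nb_i\notin\Z$ or
$3Nb_i\notin\Z$. Therefore $\frac12(x+x')\in\Sigma(s)$ satisfies~\eqref{strict}. If $s$ has
degree zero, apply this to $ss'$, for each $s'\in\cP$ of positive degree.

{\em Step 3.} We now know that ${}^+\cQ\subseteq\cP$, and it remains to show that
$\cP_n\subseteq\cQ_n$.

Let $s\in\cP_n$ and $z=\frac1n\lfloor nb\rfloor\in U$. By~\eqref{strict}, the point
$b'=(1-\eta)b+\eta z$ lies in $\Sigma(s)$ for small $\eta>0$. By Proposition~\ref{free} and
Lemma~\ref{set}, $\Sigma(s)$ satisfies~\eqref{sat}. If $z\notin\Sigma(s)$, Lemma~\ref{walls}
gives $\langle k,z\rangle<\frac un\le\langle k,b'\rangle$. Then
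$\langle k,b\rangle>\frac un$, contrary to weak admissibility. Hence $z\in\Sigma(s)$, and
Proposition~\ref{free} with $N=n$, $x=z$ and $m=nz$ lifts $s$ to $nK+nB$.

Finally, if two powers of $s$ with coprime exponents lie in $\cQ$, then all large powers do.
By descending induction on $j$, $s^j\in{}^+\cQ$ for every $j\ge1$.
\end{proof}

\begin{proof}[Proof of the converse statements]
Suppose that $b_1,\ldots,b_l\in I$ violate (A2). Let $X=\bP^1$ and $B=Y+\sum b_iP_i$, for
distinct points $Y,P_1,\ldots,P_l$. Then $K+B$ is ample and $\cR_n(Y,\bTheta)=\C$. But
$nK+\lfloor nB\rfloor$ has negative degree, so $\cQ_n=0$. Since $\cQ_N=\C$ for all large $N$,
we also have ${}^+\cQ_n=\C$.

Suppose that $b_1,\ldots,b_l$ violate (A1) for some $u$. Then $\sum\{nb_i\}\ge1$. Pass to a
minimal subsequence with this property, so that $\sum\{nb_i\}<2$, and replace $u$ by
$1+\sum\lfloor nb_i\rfloor$. This does not increase $u$, and $\beta=\sum b_i$ now satisfies
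\begin{equation}\label{seq}
\frac un\le\beta<1,\qquad\sum\lfloor nb_i\rfloor<u.
\end{equation}
If the weak form of (A1) is violated, the same argument with $\sum\{nb_i\}>1$
gives~\eqref{seq} with $\beta>\frac un$.

Let $Y\subset X=\bP^2$ be a smooth quartic, and let $L_1,\ldots,L_l$ be general lines through a
point $P\in Y$. Set $B=Y+\sum b_iL_i$. The pair is plt since $\beta<1$, and $K+B$ is ample. Thus
$\bTheta_Y=B_Y$, which has coefficient $\beta$ at $P$. As $|nK_Y+uP|$ is free, there is a form $s$
of degree $n$ whose only pole is at $P$, of order exactly $u$. It lies in $\cR_n(Y,\bTheta)$. It
does not lie in $\cQ_n$, whose elements have poles of order at most $\sum\lfloor nb_i\rfloor$ at
$P$. If $\beta>\frac un$, then $\sum\lfloor jnb_i\rfloor\ge ju$ for all large $j$. Line bundles on
$\bP^2$ have no $H^1$, so $s^j\in\cQ$ for these $j$, and $s\in{}^+\cQ_n$.
\end{proof}

\begin{rem}\label{needed}
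Let $X=\bP^1$, $Y=\{0,\infty\}$ and $B=Y+b\cdot\{1\}$, with $0\le b<\frac1n$. Then $\cQ_n$ has
dimension one, while $\cR_n(Y,\bTheta)$ and $\cR_n(Y,\bTheta_n)$ have dimension two. The case $b=0$
shows that (a) cannot be dropped from Theorem~\ref{main}. The case $b>0$ shows that the bound
$nb\ge1$ in (2) is sharp.
\end{rem}

\section{Applications}

The example on $\bP^2$ is not log smooth. For log smooth plt pairs, the coefficients of $\bTheta$ are
bounded by the fractional coefficients of $B$, and this excludes some walls. The next theorem
determines, for each set of coefficients, the exact range of degrees $n\ge2$
in~\cite[Theorem 0.1.(1)]{Amb06}.

\begin{thm}\label{smooth}
Let $I\subset(0,1)$ be a finite set with largest element $\theta$, and let $n\ge2$. The following are
equivalent:
\begin{itemize}
\item[(1)] $\cQ_n=\cR_n(Y,\bTheta)$ whenever $(X,B)$ is log smooth, $Y=\lfloor B\rfloor$ is a prime
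divisor, $B-Y$ has coefficients in $I$, and $K+B$ is big.
\item[(2)] {\rm (A2)} holds, and {\rm (A1)} holds for $u\le n\theta$.
\end{itemize}
If {\rm (2)} fails, there is a counterexample with $\dim X\le2$ and $Y\not\subseteq\bB_+(K+B)$.
\end{thm}

\begin{proof}
If (A2) fails, use the example on $\bP^1$. If (A1) fails for some $u\le n\theta$, take the example on
$\bP^2$ attached to~\eqref{seq} and blow up $P$. Let $E$ be the exceptional curve and $L$ the pullback
of a line. Keeping the notation for proper transforms, set $B=Y+\theta E+\sum b_iL_i$. This pair is
log smooth, and
$$
K+B\sim_\R(1+\beta)L-\beta E+\theta E.
$$
The divisor $(1+\beta)L-cE$ is ample for $0<c\le\beta$. Hence $Y\not\subseteq\bB_+(K+B)$ and
$\nu_P\le\max(\theta-\beta,0)$. So $\bTheta_Y$ has coefficient at least $\min(\theta,\beta)\ge\frac un$
at $P$. The form $s$ constructed above therefore lies in $\cR_n(Y,\bTheta)$. It does not lift, since a
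lift would push forward to $\bP^2$.

Now assume (2). Take $H$ ample, $z=\frac1n\lfloor nb\rfloor\in U$, and $0\ne s\in\cR_n(Y,\bTheta)$. By
Lemma~\ref{asy}, $b\in\Sigma(s)$. As in Step 3 of the proof of Theorem~\ref{main}, it is enough to show
that $z\in\Sigma(s)$. Fix a small rational $\epsilon>0$, set $\Gamma=B(z)+\epsilon H$, and run the
program of Theorem~\ref{mmp}.

{\em Step 1.} Let $(X',\Gamma')$ be a model in this program on which $Y$ survives, as $Y'$. We claim that
$(s)+n\Gamma'_{Y'}\ge0$ on $Y'$.

The pair is $\Q$-factorial and plt. Let $E\subset Y'$ be a prime divisor. By Shokurov's formula for the
different~\cite[3.9, 3.10]{Sh93}, there are an integer $d\ge1$ and $k\in\Z^r_{\ge0}$ such that, for every
$x$, the boundary induced on $Y'$ by the transform of $B(x)$ has coefficient
$$
1-\frac1d+\frac{\langle k,x\rangle}d
$$
at $E$. Let $e=-\ord_E(s)$. All log discrepancies of the log smooth pair $(Y,B_Y)$ are at least $1-\theta$,
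so $e\le n\theta$. Since $b\in\Sigma(s)$, powers of $s$ lift to multiples of $K+B+\epsilon'H$ for every
$\epsilon'>0$. Pushing these lifts to $X'$, restricting to $Y'$ and letting $\epsilon'\to0$, we obtain
$$
\frac en\le1-\frac1d+\frac{\langle k,b\rangle}d.
$$
This says that $\langle k,b\rangle\ge\frac un$, where $u=n-d(n-e)\le e\le n\theta$. By (A1), or trivially if
$u\le0$, we get $\langle k,z\rangle\ge\frac un$. So the last displayed inequality holds with $z$ in place of
$b$, which proves the claim.

{\em Step 2.} By Step 1, $Y'$ is not covered by $(K_{X'}+\Gamma')$-negative curves. In particular, the program
never contracts $Y$. Suppose that it ends with a Mori fiber space. For the same reason, $Y'$ is generically
finite over its image. So $Y'$ dominates the base, and the general fiber is a smooth rational curve $C$ in the
smooth locus. Let $k_i$ be the degree on $C$ of the transform of $D_i$. From
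$-2+Y'\cdot C+\langle k,z\rangle<0$ we get $Y'\cdot C=1$ and $\langle k,z\rangle<1$. Since $K+B$ is big,
$\langle k,b\rangle>1$. This contradicts (A2).

{\em Step 3.} Thus we reach a minimal model $(X',\Gamma')$. The same holds for $\frac\epsilon2$, so $K+\Gamma$
is big. By Kawamata--Viehweg vanishing for $(X',\Gamma'-Y')$, we have
$H^1(X',jn(K_{X'}+\Gamma')-Y')=0$ for sufficiently divisible $j$. By Step 1, $s^j$ then lifts to
$jn(K+\Gamma)$. Hence $z\in\Sigma(s)$, by Lemma~\ref{set}.(3).
\end{proof}

In the last two statements, $(X,B)$ is any dlt pair, projective over $S$.

\begin{cor}
Let $n$ be admissible for the fractional coefficients of $B$.
\begin{itemize}
\item[(1)] If $K+B$ is nef and $Y$ is a log canonical center satisfying {\rm (a)}, then
$H^0(X,nK+nB)\to H^0(Y,nK_Y+nB_Y)$ is surjective.
\item[(2)] If $X$ is projective, $h^0(X,nK+nB)$ is at least the number of zero-dimensional log canonical centers
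outside $\bB_+(K+B)$.
\end{itemize}
\end{cor}

\begin{proof}
In (1) all $\nu_E$ vanish, so $\cR_n(Y,\bTheta)=H^0(Y,nK_Y+nB_Y)$. In (2), let $Y$ be the set of these points.
Then (a) holds, and every form of degree $n$ on $Y$ lies in $\cR_n(Y,\bTheta)$. In both cases apply
Theorem~\ref{main}.(1).
\end{proof}

Finally, Theorem~\ref{semi} describes the restricted algebra of a good minimal model of any Kodaira dimension.
According to~\cite{OAI} and~\cite[Theorem 1.1]{HJL}, the semiampleness assumed below follows from nefness.

\begin{cor}
Assume that $B$ is rational and $K+B$ is semiample. Let $Y$ be any union of log canonical centers, and let $n$ be
weakly admissible. Then $s\in\cR_n(Y,\bTheta)$ lies in $\cQ_n$ if and only if, as a function, it is constant on
the fibers of
$$
\Spec\cR(Y,\bTheta)\to\Spec\cR(X,B).
$$
\end{cor}

\begin{proof}
The condition is clearly necessary. By semiampleness, $\cR(X,B)$ is finitely generated, and
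$\cR(Y,\bTheta)\subseteq\prod_V\cR(V,B_V)$ is a finite module over it. If $s$ is constant on the fibers, the finite
morphism $\Spec\cQ[s]\to\Spec\cQ$ is bijective on closed points. In characteristic zero, it is therefore a bijection
which preserves all residue fields. The same is then true over $\cQ'=\cQ[s]\cap{}^+\cQ$.

Let $\mathfrak c$ be the conductor of $\cQ'\subseteq\cQ[s]$, a graded ideal. If $x,y\in\cQ[s]$ are homogeneous and
$x^2\in\mathfrak c$, then $(xy)^2,(xy)^3\in\cQ'$, so $xy\in\cQ'$. Thus $\mathfrak c$ is radical in $\cQ[s]$. Suppose
that it is a proper ideal, and localize at one of its minimal primes. We get two local rings with the same maximal
ideal $\mathfrak c$ and the same residue field. They are equal, contrary to the definition of $\mathfrak c$. Hence
$s\in{}^+\cQ_n$, and Theorem~\ref{semi} applies.
\end{proof}

\end{document}
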